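\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Or}{\operatorname{Or}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Characters and normal subgroups of commensurators]
{Characters and normal subgroups of commensurators of free pro-$p$ groups,
free groups and surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The commensurator of a non-abelian free pro-$p$ group of finite rank is shown
to carry a determinant character. In particular, for $p\ge 5$ it is not simple,
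even topologically; for these primes this answers a question from the problem
list of Caprace and Monod. The same character decides when the
$p$-commensurator of a free group is simple. For the commensurators of free
groups and of closed surface groups all normal subgroups are determined.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime, $F$ a free group of finite rank $d\ge 2$, and $\bF$ its
pro-$p$ completion. Let $\Comm(\bF)$ be the group of isomorphisms between open
subgroups of $\bF$, two isomorphisms being identified if they agree on an open
subgroup. Inner automorphisms embed $\bF$ into $\Comm(\bF)$, and we use the
group topology in which $\bF$ is a compact open subgroup, cf.\ \cite{bew}.

Whether $\Comm(\bF)$ is simple, abstractly or topologically, is asked in
\cite[p.~349]{cm}. Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel
\cite[Theorem G]{six} prove that it has a smallest non-trivial normal subgroup,
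which is simple and contains $\bF$. They leave both forms of the question open.
They also prove that the $p$-commensurator $\Comm_p(F)$, a countable subgroup of
$\Comm(\bF)$, has a simple subgroup of index at most two \cite[Theorem C]{six}.

Our setting is analogous to that of Rovinsky's study \cite{rov} of the automorphism group $G$
of an algebraically closed field extension. In finite transcendence degree the
compact open subgroups of $G$ are the absolute Galois groups of function fields,
and $G$ acts by correspondences between the levels of this Galois tower. Two
devices used there have analogues here. First, one-dimensional spaces attached to the levels are
glued, along finite extensions, into a single line on which $G$ acts by its
modulus \cite[\S1.1]{rov}. Second, the subgroup $G^{\circ}$ generated by the
compact subgroups is shown to be topologically simple by moving Galois extensions
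into general position \cite[Lemma 2.4, Theorem 2.9]{rov}.

The modulus of $\Comm(\bF)$ is trivial, since the rank of an open subgroup
determines its index. We glue instead the lines $\det H_1(V,\Fp)$, where $V$ runs
over the open subgroups. This is possible because raising to the power $p$ is the
identity on $\Fp^{\times}$. (Determinants of cohomology are glued along towers of
Riemann surfaces in \cite{bns}.) The results of \S\ref{character} are as follows.

\begin{theorem}\label{main}
\begin{enumerate}
\item\label{main1} Let $p$ be odd, and set
$A=\Fp^{\times}/\langle(-1)^{d-1}\rangle$. There is a continuous surjective
homomorphism $\delta:\Comm(\bF)\to A$ whose restriction to $\Aut(V)$, for each
open $V\subseteq\bF$, is the determinant on $H_1(V,\Fp)$. Every homomorphism from
$\Comm(\bF)$ to a finite group of order prime to $p$ factors through $\delta$.
\item\label{main2} The group $\Comm(\bF)$ is not topologically simple if
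$p\ge 5$, or if $p=3$ and $d$ is odd.
\item\label{main3} The group $\Comm_p(F)$ is simple if and only if $p=2$ or $d$
is even. Otherwise $\Comm_p(F)\cap\ker\delta$ is a simple subgroup of index two.
\end{enumerate}
\end{theorem}

This combines Propositions \ref{delta}, \ref{universal} and \ref{discrete}. We do
not settle the simplicity of $\Comm(\bF)$ when $p=2$, or when $p=3$ and $d$ is
even. Nor do we know whether $\ker\delta$ is simple.

In \S\ref{normal} we turn to the abstract commensurator of a
free group or a surface group $\Gamma$. For a surface group this is the group of
homotopy classes of \'etale correspondences of the surface, also known as the
baseleaf preserving mapping class group of the universal hyperbolic solenoid
\cite{odden}. The role of $G^{\circ}$ is played by the subgroup $C^{\circ}$
generated by the automorphisms of the subgroups of finite index, taken
orientation preserving in the surface case.

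Lubotzky asked whether $\Comm(F)$ is simple \cite[Problem 20.7.2]{cm}. By
\cite[Theorem A]{six} it is not: $C^{\circ}$ is simple and lies in every
non-trivial normal subgroup, but has infinite index. The last statement is
obtained there for surface groups as well. Le Boudec \cite{lb} constructs free
abelian quotients of commensurators, and shows in particular that the
commensurator of a cocompact lattice in the automorphism group of a regular tree
is not virtually simple. We compute the quotient by $C^{\circ}$.

\begin{theorem}\label{second}
Let $\Gamma$ be a non-abelian free group of finite rank, or the fundamental group
of a closed orientable surface of genus $\ge 2$. Let $L_0$ be the free abelian
group on the isomorphism classes of non-abelian finite simple groups.
\begin{enumerate}
\item\label{second1} The quotient $\Comm(\Gamma)/C^{\circ}$ is isomorphic to
$L_0$ in the free case, and to $L_0\times\Z/2$ in the surface case.
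\item\label{second2} The group $C^{\circ}$ is the commutator subgroup of
$\Comm(\Gamma)$. It is simple and lies in every non-trivial normal subgroup.
\end{enumerate}
Thus the non-trivial normal subgroups of $\Comm(\Gamma)$ correspond bijectively
to the subgroups of $L_0$, respectively of $L_0\times\Z/2$.
\end{theorem}

The homomorphism to $L_0$ counts composition factors. No novelty is claimed for
it, cf.\ \cite{six,lb}, and in the free case the simplicity of $C^{\circ}$ is
quoted from \cite{six}. What we add is that the kernel is no larger than
$C^{\circ}$, and that $C^{\circ}$ is simple for surface groups.

\subsection{Notation and conventions}\label{notation}
A \emph{surface group} is the fundamental group of a closed oriented surface of
genus $\ge 2$. Its subgroups of finite index carry the induced orientations. An
isomorphism of surface groups is \emph{positive} if it preserves orientation; all
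isomorphisms of free groups are called positive. $\Aut^+(H)$ is the group of
positive automorphisms of $H$. For a surface group $H$, the group
$\Out^+(H)=\Aut^+(H)/\operatorname{Inn}(H)$ is the mapping class group.

Outside \S\ref{torsor}, $\Gamma$ denotes a group as in Theorem \ref{second}.
$\Comm(\Gamma)$ is the group of isomorphisms between its subgroups of finite
index, modulo agreement on a subgroup of finite index, and $C^+$ is the subgroup
of positive elements. Two subgroups of finite index in $\Gamma$ are isomorphic if
and only if they have the same index, and then they are positively isomorphic.
We use the same symbol for an isomorphism and for its class in the commensurator.

A subgroup of $F$ is \emph{$p$-open} if it contains a normal subgroup of $F$ of
$p$-power index. $\Comm_p(F)\subset\Comm(F)$ consists of the isomorphisms between
$p$-open subgroups. Completion embeds it into $\Comm(\bF)$, see \cite{six}.

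An open subgroup $V\subseteq\bF$ of index $p^k$ is a free pro-$p$ group of rank
$r=1+p^k(d-1)$. Its bases are the lifts of the bases of $H_1(V,\Fp)$. The map
$\Aut(V)\to\operatorname{GL}_r(\Fp)$ is surjective and its kernel is a pro-$p$
group. For these facts see \cite{rz}. For $\alpha\in\Aut(V)$ we denote by
$\det_V\alpha\in\Fp^{\times}$ its determinant on $H_1(V,\Fp)$. If $W\subset V$
has index $p$, a basis $x_1,\dots,x_r$ of $V$ is \emph{adapted} to $W$ if
$x_2,\dots,x_r\in W$. Adapted bases exist, and each of them determines $W$.

\section{Preliminaries on subgroups of finite index}

The statements of this section are known. We record them in the form needed.

\begin{lemma}\label{cyclic}
Let $H,K\subseteq\Gamma$ have the same finite index, and let $H'\lhd H$ and
$K'\lhd K$ have cyclic quotients of the same order $m$. Then some positive
isomorphism $H\to K$ maps $H'$ onto $K'$.
\end{lemma}
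\noindent{\it Proof.} We may suppose that $H=K$. Then $H'$ and $K'$ are the
kernels of two unimodular vectors in $\operatorname{Hom}(H,\Z/m)$. The image of
$\Aut^+(H)$ in $\Aut(H_1(H,\Z))$ is $\operatorname{GL}_r(\Z)$ with $r\ge 2$, or
$\operatorname{Sp}_{2g}(\Z)$. Both groups are transitive on the unimodular
vectors modulo $m$. \qed

\begin{corollary}[cf.\ \cite{six}]\label{generation}
The group $\Comm_p(F)$ is generated by the groups $\Aut(U)$ for $p$-open
$U\subseteq F$. The group $\Comm(\bF)$ is generated by the groups $\Aut(V)$ for
open $V\subseteq\bF$.
\end{corollary}
\noindent{\it Proof.} Let $\varphi:U\to U'$ be an isomorphism of $p$-open
subgroups. We use induction on their common index, the case of index $1$ being
clear. Choose $p$-open subgroups $U_1$ and $U_1'$ in which $U$ and $U'$,
respectively, are normal of index $p$. By Lemma \ref{cyclic}, some isomorphism
$\psi:U_1\to U_1'$ maps $U$ onto $U'$. Then $\psi^{-1}\varphi\in\Aut(U)$, and the
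induction assumption applies to $\psi$. For $\bF$ the argument is the same, with
$\psi$ sending an adapted basis to an adapted basis. \qed

\begin{lemma}\label{stable}
Let $S$ be a non-abelian finite simple group. Let $H$ be a free group of finite
rank or a surface group, of rank or genus sufficiently large in terms of $S$. Let
$\pi_1,\pi_2:H\to S$ be surjections. In the surface case suppose that both send
the fundamental class to $0\in H_2(S,\Z)$. Then $\ker\pi_1$ and $\ker\pi_2$ lie in
one orbit of $\Aut^+(H)$.
\end{lemma}
\noindent{\it Proof.} In the surface case this is a theorem of Dunfield and
Thurston \cite[Theorem 1.3 and \S6]{dt}: in large genus, the fundamental class
identifies the orbits of the mapping class group on the surjections onto $S$,
taken modulo $\Aut(S)$, with $H_2(S,\Z)/\Out(S)$.

Let $H$ be free of rank $r\ge 2k$, where $k=\lfloor\log_2|S|\rfloor$. The
surjections are given by generating tuples $(a_i)$ and $(b_i)$ of length $r$.
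Every generating set of $S$ has a generating subset with at most $k$ elements.
So, after permuting the entries of each tuple, we may suppose that
$a_1,\dots,a_k$ generate $S$ and that $b_{k+1},\dots,b_{2k}$ generate $S$. By
Nielsen moves we replace $a_i$ with $b_i$, first for all $i>k$ and then for all
$i\le k$. \qed

\section{The character $\delta$}\label{character}

\subsection{The torsor of orientations}\label{torsor}
In this subsection $p$ is odd. The following lemma is a determinant form of the
classical formula for the homology of a Galois covering of a graph.

\begin{lemma}\label{formula}
Let $V$ be a free pro-$p$ group of finite rank $r$, let $\alpha\in\Aut(V)$, and
let $W$ be an open normal subgroup of $V$ with $\alpha(W)=W$. Then
$$\det\nolimits_W\alpha=\det\nolimits_V\alpha\cdot\sgn(\alpha|V/W)^{r-1},$$
where $\sgn(\alpha|V/W)$ is the sign of the induced permutation of the set $V/W$.
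\end{lemma}
\noindent{\it Proof.} Set $P=V/W$. Consider finite $\Fp[P]$-modules $M$ endowed
with a linear automorphism $a$ such that $a(vm)=\alpha(v)a(m)$ for $v\in V$ and
$m\in M$. The pair $(\alpha,a)$ acts on the spaces $H_i(V,M)$. These are
finite-dimensional, and they vanish for $i\ge 2$. Set
$$D(M)=\det\bigl((\alpha,a)\,|\,H_1(V,M)\bigr)\cdot
\det\bigl((\alpha,a)\,|\,H_0(V,M)\bigr)^{-1}.$$
By the long exact homology sequence, $D$ is multiplicative in short exact
sequences compatible with $a$. If $P$ acts trivially on $M$, then $H_0(V,M)=M$
and $H_1(V,M)=H_1(V,\Fp)\otimes M$, so
$$D(M)=(\det\nolimits_V\alpha)^{\dim M}\cdot(\det a)^{r-1}.$$

Now take $M=\Fp[P]$, with $a$ induced by $\alpha$. As $P$ is a $p$-group, the
powers of the augmentation ideal form a finite filtration of $M$. It is stable
under $a$, and $P$ acts trivially on its graded pieces. Hence the last formula
holds for this $M$ as well. Here $\det a=\sgn(\alpha|P)$, because $a$ permutes
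the basis $P$. Also $(\det_V\alpha)^{|P|}=\det_V\alpha$, because $|P|$ is a power
of $p$. Finally, Shapiro's isomorphism $H_i(V,\Fp[P])\cong H_i(W,\Fp)$ commutes
with $\alpha$, so $D(\Fp[P])=\det_W\alpha$. \qed

\medskip
The rank $r$ of an open subgroup $V\subseteq\bF$ satisfies $r-1\equiv d-1$
modulo $2$. So, for $\alpha$ and $W$ as in Lemma \ref{formula},
\begin{equation}\label{equal}
\det\nolimits_W\alpha=\det\nolimits_V\alpha\quad\text{in the group }
A=\Fp^{\times}/\langle(-1)^{d-1}\rangle.
\end{equation}

Let $\Or(V)$ be the set of non-zero vectors of the line $\bigwedge^rH_1(V,\Fp)$,
modulo multiplication by $(-1)^{d-1}$. This is an $A$-torsor. An isomorphism
$\varphi:V\to V'$ of open subgroups induces an isomorphism of torsors
$\varphi_*:\Or(V)\to\Or(V')$. For $\alpha\in\Aut(V)$ the map $\alpha_*$ is
multiplication by $\det_V\alpha$. An ordered basis $x$ of $V$ defines an element
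$[x]\in\Or(V)$.

\begin{lemma}\label{step}
For each open $V\subseteq\bF$ and each open $W\subset V$ of index $p$ there is an
isomorphism of $A$-torsors $\rho_{VW}:\Or(V)\to\Or(W)$, in such a way that
$\varphi_*\rho_{VW}=\rho_{\varphi(V)\varphi(W)}\,\varphi_*$ for every isomorphism
$\varphi$ of $V$ onto an open subgroup of $\bF$.
\end{lemma}
\noindent{\it Proof.} Every element of $\Or(V)$ has the form $[x]$ for a basis
$x=(x_1,\dots,x_r)$ adapted to $W$. Indeed, in an adapted basis one may replace
$x_r$ with $x_r^{\lambda}$ for any $\lambda\in\Z_p^{\times}$. Let $x^W$ be the
Schreier basis of $W$: the element $x_1^p$, followed by the elements
$x_1^jx_ix_1^{-j}$ for $2\le i\le r$ and $0\le j<p$, in the lexicographic order
of $(i,j)$. Set $\rho_{VW}[x]=[x^W]$.

Let $y$ be another adapted basis, and let $\alpha$ be the automorphism of $V$
sending $x$ to $y$. Then $\alpha(W)=W$ and $\alpha(x^W)=y^W$. Therefore
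$[y]=\det_V\alpha\cdot[x]$ and $[y^W]=\det_W\alpha\cdot[x^W]$. By (\ref{equal}),
the map $\rho_{VW}$ is well defined and $A$-equivariant. An isomorphism $\varphi$
carries adapted bases to adapted bases, and their Schreier bases to Schreier
bases. This gives the last assertion. \qed

\begin{lemma}\label{chain}
Let $W\subseteq V$ be open subgroups of $\bF$, and let
$V=V_0\supset V_1\supset\dots\supset V_k=W$ be a chain with all indices equal to
$p$. The composition $\rho_{VW}:\Or(V)\to\Or(W)$ of the maps
$\rho_{V_{j-1}V_j}$ does not depend on the chain.
\end{lemma}
\noindent{\it Proof.} We use induction on $k$. Let two chains begin with
$V\supset V'$ and $V\supset V''$. If $V'=V''$, the induction assumption applies.
Otherwise $V'\cap V''$ contains $W$, and is normal in $V$ with quotient
$(\Z/p)^2$. By the induction assumption for $V'$ and for $V''$, we may suppose
that both chains pass through $V'\cap V''$ and coincide below it. So it suffices
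to treat the case $W=V'\cap V''$.

Let $\rho',\rho'':\Or(V)\to\Or(W)$ be the compositions through $V'$ and $V''$.
The subgroups $V'$ and $V''$ are the kernels of two linearly independent
characters $V\to\Z/p$. Choose a basis of $V$ in which these are the first two
coordinate characters. Let $\alpha$ interchange the first two elements of the
basis and fix the others. Then $\alpha$ interchanges $V'$ and $V''$ and preserves
$W$. By Lemma \ref{step}, $\alpha_*\rho'=\rho''\alpha_*$. By (\ref{equal}), the
map $\alpha_*$ acts on $\Or(V)$ and on $\Or(W)$ as the same element of $A$.
Hence $\rho'=\rho''$. \qed

\begin{proposition}\label{delta}
There is a surjective homomorphism $\delta:\Comm(\bF)\to A$ with open kernel such
that $\delta(\alpha)=\det_V\alpha$ for all open $V\subseteq\bF$ and all
$\alpha\in\Aut(V)$. In particular, $\Comm(\bF)$ is not topologically simple if
$p\ge 5$, or if $p=3$ and $d$ is odd.
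\end{proposition}
\noindent{\it Proof.} Any two nested open subgroups of a pro-$p$ group are joined
by a chain as in Lemma \ref{chain}. So the torsors $\Or(V)$ and the isomorphisms
$\rho_{VW}$ form a direct system. Its limit $\Or$ is an $A$-torsor.

Let $\varphi:V\to V'$ be an isomorphism of open subgroups. By Lemma \ref{step},
the maps $\varphi_*:\Or(W)\to\Or(\varphi(W))$, for open $W\subseteq V$, all induce
the same automorphism of $\Or$. This automorphism depends only on the class of
$\varphi$ in $\Comm(\bF)$, and the construction respects composition. An
automorphism of an $A$-torsor is multiplication by an element of $A$. We denote
this element by $\delta(\varphi)$.

By construction $\delta=\det_V$ on $\Aut(V)$. As $\det_{\bF}$ takes all values in
$\Fp^{\times}$, the map $\delta$ is surjective. Inner automorphisms act trivially
on $H_1(\bF,\Fp)$, so $\ker\delta$ contains $\bF$. It is therefore non-trivial,
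open and closed. Its index is $p-1$ for odd $d$, and $(p-1)/2$ for even $d$. \qed

\begin{proposition}\label{universal}
Every homomorphism $\psi$ from $\Comm(\bF)$ to a finite group $B$ of order prime
to $p$ factors through $\delta$.
\end{proposition}
\noindent{\it Proof.} Let $V\subseteq\bF$ be open, of rank $r$. Every element of a
pro-$p$ group is a $|B|$-th power, so the restriction of $\psi$ to $\Aut(V)$
factors through $\operatorname{GL}_r(\Fp)$. The group $\operatorname{SL}_r(\Fp)$
is generated by elements of order $p$. Hence $\psi=\psi_V\circ\det_V$ on
$\Aut(V)$, for a homomorphism $\psi_V:\Fp^{\times}\to B$.

Let $W\subset V$ have index $p$, and let $x$ be an adapted basis. Let
$\lambda\in\Z_p^{\times}$ be a primitive root modulo $p$. The automorphism
$x_r\mapsto x_r^{\lambda}$, fixing the other elements of the basis, preserves $W$
and acts trivially on $V/W$. By Lemma \ref{formula}, it has determinant $\lambda$
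on both $V$ and $W$. So $\psi_V=\psi_W$, and all the maps $\psi_V$ coincide with
one map $\psi_0$.

The automorphism $x_1\mapsto x_1^{\lambda}$ induces a cycle of length $p-1$ on
$V/W$. Its determinant is thus $\lambda$ on $V$ and $(-1)^{d-1}\lambda$ on $W$.
So $\psi_0$ factors through $A$, and $\psi=\psi_0\circ\delta$ on every $\Aut(V)$.
These groups generate $\Comm(\bF)$ by Corollary \ref{generation}. \qed

\subsection{The group $\Comm_p(F)$}
Now $p$ is an arbitrary prime.

\begin{proposition}\label{discrete}
If $p$ and $d$ are odd, then $\Comm_p(F)\cap\ker\delta$ is simple and has index
two in $\Comm_p(F)$. Otherwise $\Comm_p(F)$ is simple.
\end{proposition}
\noindent{\it Proof.} By \cite[Theorem C]{six}, $\Comm_p(F)$ has a simple subgroup
of index at most two. For a $p$-open subgroup $U$ and $\alpha\in\Aut(U)$, let
$e_U(\alpha)=\pm1$ be the determinant of $\alpha$ on $H_1(U,\Z)$. Modulo $p$ it
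is the determinant on the closure of $U$ in $\bF$.

Let $p$ and $d$ be odd, so that $A=\Fp^{\times}$. By Corollary \ref{generation},
$\delta$ maps $\Comm_p(F)$ onto $\{\pm1\}$. The simple subgroup above is
infinite, so it lies in the kernel. It therefore coincides with the kernel.

In the other cases it suffices to show that every homomorphism
$\psi:\Comm_p(F)\to\{\pm1\}$ is trivial. Let $U$ be $p$-open, with a basis
$x_1,\dots,x_r$, where $r\ge 3$. The kernel of $e_U$ is generated by the Nielsen
transvections, and these are commutators. So on $\Aut(U)$ the character $\psi$ is
either trivial or equal to $e_U$. Let $W$ be the kernel of the homomorphism
$U\to\Z/p$ sending $x_1$ to $1$ and the other $x_i$ to $0$. The same alternative
holds for $W$. We find $\alpha\in\Aut(U)$ with
$$\alpha(W)=W,\qquad e_U(\alpha)=-1,\qquad e_W(\alpha)=1.$$
\begin{itemize}
\item If $p=2$, let $\alpha$ invert $x_2$ and fix the other $x_i$. It inverts
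exactly two elements of the Schreier basis of $W$, and fixes the others.
\item Let $p$ be odd and $d$ even, so that $r$ is even. Let $\lambda$ be a
primitive root modulo $p$. The maps $\Aut(U)\to\operatorname{GL}_r(\Z)$ and
$\operatorname{SL}_r(\Z)\to\operatorname{SL}_r(\Fp)$ are surjective. So there is
$\alpha$ with $e_U(\alpha)=-1$ acting on $H_1(U,\Fp)$ as
$\operatorname{diag}(\lambda,-\lambda^{-1},1,\dots,1)$. It preserves $W$ and
induces an odd permutation of $U/W$. By Lemma \ref{formula},
$e_W(\alpha)\equiv(-1)(-1)^{r-1}=1$ modulo $p$, so $e_W(\alpha)=1$.
\end{itemize}
Regarding $\alpha$ as an automorphism of $W$, we get $\psi(\alpha)=1$. As
$e_U(\alpha)=-1$, the character $\psi$ is trivial on $\Aut(U)$.

If $U$ has rank $2$, then $\Aut(U)$ preserves the $p$-open subgroup $U^p[U,U]$,
which has rank $\ge 3$. So $\psi$ is trivial on $\Aut(U)$ in this case too. By
Corollary \ref{generation}, $\psi=1$. \qed

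\section{The subgroup $C^{\circ}$ for free groups and surface groups}\label{normal}

In this section $H$, $K$ and their decorated versions denote subgroups of finite
index in $\Gamma$. Recall that $C^{\circ}\subseteq C^+$ is generated by all the
groups $\Aut^+(H)$. It is normal in $\Comm(\Gamma)$. Indeed, let
$\varphi\in\Comm(\Gamma)$ and $\alpha\in\Aut^+(H)$. Choose a characteristic
subgroup $H'$ of $H$ on which $\varphi$ is defined. Then
$\varphi\alpha\varphi^{-1}\in\Aut^+(\varphi(H'))$.

\subsection{A refinement of the modulus}
Let $L$ be the free abelian group on the isomorphism classes of all finite simple
groups. For a finite group $P$, let $[P]\in L$ be the sum of its composition
factors. Taking orders gives a homomorphism $L\to\mathbb{Q}_{>0}^{\times}$, which
is bijective on the span of the groups of prime order. Its kernel therefore has
the basis $[S]-[\Z/|S|]$, where $S$ runs over the non-abelian finite simple
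groups. We identify this kernel with $L_0$.

For $K\subseteq H$, choose a normal subgroup $N$ of finite index in $H$ contained
in $K$, and set
$$j(H,K)=[H/N]-[K/N]\in L.$$
By the Jordan--H\"older theorem this does not depend on $N$. It is additive in
chains of subgroups, and it is invariant under isomorphisms of pairs. For an
isomorphism $\varphi:H\to K$ set
$$\Delta(\varphi)=j(\Gamma,K)-j(\Gamma,H).$$
By the properties of $j$, this is unchanged when $\varphi$ is restricted to a
subgroup of finite index. So $\Delta$ is a homomorphism on $\Comm(\Gamma)$. It
vanishes on every $\Aut(H)$.

\begin{lemma}\label{image}
One has $\Delta(\Comm(\Gamma))=\Delta(C^+)=L_0$.
\end{lemma}
\noindent{\it Proof.} Isomorphic subgroups of finite index have the same index,
so $\Delta$ takes values in $L_0$. Let $S$ be a non-abelian finite simple group.
Choose $H$ of rank or genus so large that it has a normal subgroup $K$ with
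quotient $S$. Let $K'\lhd H$ have cyclic quotient of order $|S|$. Any positive
isomorphism $\varphi:K'\to K$ satisfies $\Delta(\varphi)=[S]-[\Z/|S|]$. \qed

\subsection{Coverings in general position}
We write $H\sim K$ if some positive isomorphism $H\to K$ belongs to $C^{\circ}$.
In that case all of them do, since they differ by elements of $\Aut^+(H)$. This
is an equivalence relation. Lemma \ref{cyclic} has the following consequence.
\begin{equation}\label{descent}
\parbox{0.82\textwidth}{If $H$ and $K$ have the same index, and $H'\lhd H$,
$K'\lhd K$ have cyclic quotients of the same order, then $H\sim K$ if and only if
$H'\sim K'$.}
\end{equation}

\begin{lemma}\label{general}
Let $H\sim K$. Let $N_1\lhd H$ and $N_2\lhd K$ have quotients isomorphic to the
same finite simple group $S$. Then $N_1\sim N_2$.
\end{lemma}
\noindent{\it Proof.} For abelian $S$ this follows from (\ref{descent}). Let $S$
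be non-abelian. After applying a positive isomorphism $H\to K$, which lies in
$C^{\circ}$, we may suppose that $H=K$. Let $\pi_i:H\to S$ be a surjection with
kernel $N_i$.

Let $m$ be a large multiple of the order of the finite group $H_2(S,\Z)$, and let
$H'\lhd H$ have cyclic quotient of order $m$. This covering is in general
position with respect to both $N_i$: one has $N_iH'=H$, since $S$ has no
non-trivial abelian quotients. Consequently
$$H'/(N_i\cap H')\cong S\qquad\text{and}\qquad N_i/(N_i\cap H')\cong\Z/m.$$
The rank or genus of $H'$ tends to infinity with $m$. In the surface case, the
fundamental class of $H'$ maps to $m$ times that of $H$, so it is killed by both
$\pi_i$. By Lemma \ref{stable} applied to $H'$, one has
$N_1\cap H'\sim N_2\cap H'$. By (\ref{descent}), $N_1\sim N_2$. \qed

\begin{proposition}\label{kernel}
One has $C^+\cap\ker\Delta=C^{\circ}$.
\end{proposition}
\noindent{\it Proof.} Clearly $C^{\circ}\subseteq C^+\cap\ker\Delta$. Let
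$\varphi:H\to K$ be a positive isomorphism with $\Delta(\varphi)=0$. We may
suppose that $H$ and $K$ are subnormal in $\Gamma$. Indeed, choose $H'\lhd\Gamma$
inside $H$, and then $K'\lhd\Gamma$ inside $\varphi(H')$. Then
$\varphi^{-1}(K')\lhd H'\lhd\Gamma$, and we restrict $\varphi$ to
$\varphi^{-1}(K')$.

Choose subnormal chains with simple quotients
$$\Gamma=H_0\rhd H_1\rhd\dots\rhd H_k=H,\qquad
\Gamma=K_0\rhd K_1\rhd\dots\rhd K_{k'}=K.$$
As $j(\Gamma,H)=j(\Gamma,K)$, we have $k=k'$, and the two chains have the same
quotients $S_1,\dots,S_k$ up to order.

Let $\ell$ be a prime not dividing the index of $H$, and let $\Gamma'\lhd\Gamma$
have index $\ell$. Take $\ell$ so large that $\Gamma'$ has a normal subgroup $N$
with quotient $S_1\times\dots\times S_k$. Since the indices are coprime,
$H_i\Gamma'=K_i\Gamma'=\Gamma$ for all $i$. Hence the chains $(H_i\cap\Gamma')$ and
$(K_i\cap\Gamma')$ in $\Gamma'$ have the same successive quotients as $(H_i)$ and
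$(K_i)$, respectively.

For every ordering of $S_1,\dots,S_k$ there is a chain from $\Gamma'$ to $N$ with
the quotients in that order. Applying Lemma \ref{general} $k$ times, starting
from $\Gamma'\sim\Gamma'$, we get $H\cap\Gamma'\sim N$. Similarly,
$K\cap\Gamma'\sim N$. The subgroups $H\cap\Gamma'$ and $K\cap\Gamma'$ are normal
of index $\ell$ in $H$ and $K$. So (\ref{descent}) gives $H\sim K$, that is,
$\varphi\in C^{\circ}$. \qed

\subsection{Simplicity}
We use two results on surfaces. By a theorem of Scott \cite{scott}, each
non-trivial element of a surface group lies in a subgroup of finite index in
which it is represented by a simple closed curve. By a theorem of Lanier and
Margalit \cite[Theorem 1.1]{lm}, in genus $\ge 3$ every non-trivial mapping class
of finite order, other than a hyperelliptic involution, normally generates the
mapping class group. The first half of the next proof follows the argument for
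free groups in \cite{six}, with Scott's theorem in place of M.~Hall's.

\begin{proposition}\label{simple}
Let $\Gamma$ be a surface group. Every non-trivial subgroup $R$ of
$\Comm(\Gamma)$ normalized by $C^{\circ}$ contains $C^{\circ}$.
\end{proposition}
\noindent{\it Proof.} Subgroups of finite index have trivial centralizers in
$\Gamma$. So we may regard $\Gamma$ as a subgroup of $C^{\circ}$, acting by inner
automorphisms. If $\varphi\in\Comm(\Gamma)$ is defined at $h\in\Gamma$, then
$\varphi h\varphi^{-1}=\varphi(h)$.

Let $1\neq\varphi\in R$, and choose $h$ with $\varphi(h)\neq h$. Then
$$\gamma:=\varphi(h)h^{-1}=\varphi\cdot h\varphi^{-1}h^{-1}$$
is a non-trivial element of $R\cap\Gamma$. Choose $H\ni\gamma$ in which $\gamma$
is represented by a simple closed curve. We may suppose that this curve is
non-separating. Indeed, if it separates, pass to a double covering over which
both sides have connected preimages. The curve lifts to this covering, and its
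lifts are non-separating.

The subgroup $R\cap H$ is stable under $\Aut^+(H)$. This group is transitive on
the elements of $H$ represented by non-separating simple closed curves, and these
elements generate $H$. Therefore $H\subseteq R$.

Now let $K$ be arbitrary. Choose a characteristic subgroup $K_1$ of $K$ contained
in $H$, and set $K_2=K_1^3[K_1,K_1]$. The genus of $K_2$ is at least $3$. The
preimage of $R$ in $\Aut^+(K_2)$ is a normal subgroup. It contains the
conjugations by all elements of $K_1$, in particular all inner automorphisms of
$K_2$. Conjugation by an element of $K_1\smallsetminus K_2$ has order $3$ in
$\Out^+(K_2)$. By the theorem of Lanier and Margalit, this preimage is the whole
of $\Aut^+(K_2)$. As $K_2$ is characteristic in $K$, we get
$\Aut^+(K)\subseteq R$. \qed

\medskip
\noindent{\it Proof of Theorem \ref{second}.} By Lemma \ref{image} and Proposition
\ref{kernel}, $\Delta$ induces an isomorphism $C^+/C^{\circ}\to L_0$. In the free
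case $C^+=\Comm(\Gamma)$. In the surface case $C^+$ is the kernel of the
orientation character, which is surjective. This character and $\Delta$ together
identify $\Comm(\Gamma)/C^{\circ}$ with $L_0\times\Z/2$. This proves
(\ref{second1}).

The group $C^{\circ}$ is simple and lies in every non-trivial normal subgroup, by
Proposition \ref{simple} in the surface case and by \cite[Theorem A]{six} in the
free case. In particular, it lies in the commutator subgroup. It contains the
commutator subgroup by (\ref{second1}). \qed

\medskip
\noindent{\sc Remark.} Lemmas \ref{cyclic} and \ref{stable} require the levels of
the tower to have many automorphisms, which finite graphs and algebraic curves
lack. So the argument does not compute the corresponding quotient for the
commensurator of a tree lattice, nor the group $G/G^{\circ}$ of \cite{rov}.

\end{document}
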